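\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{The extremal von Neumann entropy of networks with a given number of edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the largest and the smallest von Neumann entropy of a graph with a given number of edges. A graph with $n$ vertices and average degree $d\geq2$ has entropy at most $\ln n-1+(d-1)\ln\frac{d}{d-1}$. For integer $d$ this is sharp up to $o(1)$, and only graphs that look locally like the $d$-regular tree can approach it. At the other end, for every $m$, the unique minimizer with $m$ edges is a clique together with at most one further vertex. These results prove, in sharp form, two observations of Passerini and Severini. For connected graphs with $m\sim xn$ we find the minimum up to $o(1)$. When $x>4.052\ldots$ we identify the minimizer exactly, and this constant cannot be lowered.
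\end{abstract}
\maketitle

\section{Introduction}

The \emph{von Neumann entropy} measures how far a quantum state is from being pure. Braunstein, Ghosh and Severini \cite{bgs} observed that the Laplacian of a graph, divided by its trace, is a quantum state. Every network therefore has an entropy, and on $n$ vertices the largest value is $\ln(n-1)$, taken by the complete graph. Passerini and Severini \cite{ps} asked how this quantity reflects the structure of the network. Their main theorem says that the entropy of a regular graph is $(1+o(1))\ln n$. On numerical evidence they also proposed that, once the number of edges is prescribed, regular graphs have the highest entropy and graphs with large cliques the lowest.

Later work has mostly compared the entropy with functions of the degrees. Dairyko \emph{et al.} \cite{da} bounded it below by the R\'{e}nyi $2$-entropy, and deduced that almost all graphs have at least the entropy of the star of the same order. Liu \emph{et al.} \cite{liu} showed that it lies below the Shannon entropy of the degree sequence, by at most an absolute constant, and computed the gap for paths and cycles. For the degree entropy, Cambie and Mazzamurro \cite{cm} found the minimizer with a given number of edges. These comparisons do not identify the extremal graphs for the von Neumann entropy, because the gap is of the same order as the differences between competing graphs. To our knowledge, neither proposal of \cite{ps} has been proved.

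We prove a precise form of each. At the top, we replace the error $o(\ln n)$ by an explicit constant plus $o(1)$. The bound holds for all graphs, and for integer average degree it can be approached only by graphs that are almost regular and have few short cycles. At the bottom, we determine the minimizer for every number of edges. We then impose connectivity, and find that a large clique is optimal only when the average degree exceeds $8.10\ldots$

Section \ref{two} fixes the notation and reduces the entropy to a determinant. Section \ref{three} treats in turn the maximum (Theorems \ref{max} and \ref{tree}), the minimum (Theorem \ref{min}), and the minimum over connected graphs (Theorems \ref{asy} and \ref{exact}). Section \ref{four} collects remarks and open problems.

\section{First properties\label{two}}

Let $G$ be a simple graph with $n$ vertices, $m\geq1$ edges and average degree $d=2m/n$. Let $d_v$ be the degree of $v$, and let $\nu_1,\ldots,\nu_n$ be the eigenvalues of the Laplacian $L=L(G)$. We use natural logarithms, and we put $f(x)=x\ln x$ and $F(G)=\sum_i f(\nu_i)$. The \emph{entropy} of $G$ is
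\begin{equation}\label{S}
S(G)=-\sum_i f\Big(\frac{\nu_i}{2m}\Big)=\ln(2m)-\frac{F(G)}{2m}=\ln n-R(G),\qquad R(G):=\frac1n\sum_i f\Big(\frac{\nu_i}{d}\Big).
\end{equation}
The \emph{R\'{e}nyi entropy} is $S_\alpha(G)=\frac{1}{1-\alpha}\ln\sum_i(\nu_i/2m)^\alpha$, with $S_1=S$. Put $f_1=f$ and $f_\alpha(x)=-x^\alpha$ for $0<\alpha<1$. For fixed $m$, minimizing $S_\alpha$ is the same as maximizing $F_\alpha(G)=\sum_if_\alpha(\nu_i)$.

For $x\geq0$ and $0<\alpha<1$ we have the standard formulas
\begin{equation}\label{int}
f(x)=\int_0^\infty\big[x\ln(1+t)-\ln(1+tx)\big]\frac{\dd t}{t^2},\qquad
x^\alpha=c_\alpha\int_0^\infty\ln(1+tx)\frac{\dd t}{t^{1+\alpha}},
\end{equation}
with $c_\alpha>0$. In the first, both sides vanish at $0$ and $1$ and have second derivative $1/x$. The second follows by scaling. Hence, for fixed $m$ and $0<\alpha\leq1$, lowering $\det(I+tL)$ for all $t>0$ lowers $S_\alpha$. A closely related monotonicity is due to Mitchison and Jozsa \cite{mj}.

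Our upper bound on this determinant comes from the following result of Csikv\'{a}ri and Szegedy \cite{cs}.

\begin{theorem}\label{cs}
For every graph with $m$ edges and every $u\in[0,1)$, there is a positive definite matrix $\Sigma$, indexed by the vertices, such that $\Sigma_{vv}=1$ for all $v$, $\Sigma_{vv'}=u$ for all edges $vv'$, and $\det\Sigma\geq(1-u^2)^m$.
\end{theorem}

The matrix $(I+tL)\Sigma$ has positive eigenvalues and trace $n(1+td(1-u))$. The inequality of the arithmetic and geometric means therefore gives
\begin{equation}\label{det}
\frac1n\ln\det(I+tL)\leq\ln\big(1+td(1-u)\big)-\frac d2\ln(1-u^2)\qquad(t>0,\ 0\leq u<1).
\end{equation}
An argument of this kind is used in \cite{cs} to bound the number of spanning trees of regular graphs.

For the minimum we use the transformation of Kelmans \cite{ke}. It is known not to increase any coefficient of $\det(I+tL)$; see \cite{csi}. We need a strict inequality, so we give a proof. Here $N(x)$ and $N[x]$ are the open and closed neighbourhoods of $x$.

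\begin{theorem}\label{kel}
Suppose that $X=N(x)\setminus N[y]$ and $Y=N(y)\setminus N[x]$ are both nonempty. Form $G'$ by replacing the edge $yv$ with $xv$ for every $v\in Y$. Then $S_\alpha(G')<S_\alpha(G)$ for $0<\alpha\leq1$.
\end{theorem}

\begin{proof}
Fix $t>0$ and let $M=I+tL(G)$, $M'=I+tL(G')$ and $z=e_x-e_y$. The quadratic forms of $M$ and $M'$ agree at $z$ and on $z^\perp$. For $\psi\in z^\perp$ put $p(\psi)=\sum_{v\in X}(\psi_x-\psi_v)$ and $q(\psi)=\sum_{v\in Y}(\psi_x-\psi_v)$. Then $\psi^TMz=t(p-q)(\psi)$ and $\psi^TM'z=t(p+q)(\psi)$. Taking Schur complements, $\det M-\det M'$ is a positive multiple of $q(\varphi)$, where $\varphi\in z^\perp$ is defined by $\psi^TM\varphi=p(\psi)$ for all $\psi\in z^\perp$.

Identify $x$ and $y$ to a single vertex $o$, and let $L_0$ be the Laplacian of the resulting multigraph. Put $\beta_o=2$ and $\beta_v=1$ otherwise. The equation for $\varphi$ says that $\beta_v\varphi_v+t(L_0\varphi)_v$ equals $|X|$ at $o$, equals $-1$ on $X$, and vanishes elsewhere. So $\varphi\neq0$ and $\sum_v\beta_v\varphi_v=0$, whence $\max\varphi>0$. At any vertex attaining this maximum, $\beta_v\varphi_v+t(L_0\varphi)_v>0$. Thus $o$ is the only such vertex, and $q(\varphi)>0$. The claim follows from (\ref{int}).
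\end{proof}

A graph with no pair $x,y$ as in Theorem \ref{kel} is a \emph{threshold graph}. So every minimizer of $S_\alpha$ with $m$ edges is a threshold graph. The same holds for minimizers among connected graphs with given $n$ and $m$. Indeed, $G'$ is connected when $x$ and $y$ are at distance at most two. Applying this to the middle vertices of an induced four-vertex path shows that a minimizer has no such path. It therefore has diameter at most two, and the theorem applies to every pair.

Number the vertices of a threshold graph by nonincreasing degree, and regard an edge as a \emph{cell} $(i,j)$, $i<j$, in row $i$ and column $j$. The cells form a \emph{diagram}, meaning a set closed under decreasing $i$ or $j$ subject to $1\leq i<j$. Every diagram arises in this way. Let $h_j$ be the height of column $j$ and $\omega$ the clique number. Then $h_j=j-1$ for $j\leq\omega$, and $\omega-1\geq h_{\omega+1}\geq h_{\omega+2}\geq\cdots$. Merris \cite{me} proved that the Laplacian spectrum of a threshold graph is the conjugate partition of its degree sequence. It follows that
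\begin{equation}\label{cells}
F_\alpha(G)=\sum_vd_vw_v=\sum_{\text{cells }(i,j)}(w_i+w_j),\qquad w_i:=f_\alpha(i)-f_\alpha(i-1).
\end{equation}
The increments $w_{i+1}-w_i$ are positive and strictly decreasing, because $f_\alpha''$ is.

Write $m=\binom k2+r$ with $0\leq r<k$. The \emph{colex graph} $\mathcal C_m$ is the clique $K_k$, with one more vertex joined to $r$ of its vertices if $r>0$. Its eigenvalues, apart from zeros, are $k+1$ ($r$ times), $k$ ($k-1-r$ times) and $r$. Since $k=\sqrt{2m}+O(1)$,
\begin{equation}\label{colex}
F(\mathcal C_m)=rf(k+1)+(k-1-r)f(k)+f(r)=m\ln(2m)+O(\sqrt m).
\end{equation}

\section{Entropy and graph structure\label{three}}

We begin with the maximum. Define
\[
\sigma(d)=1-(d-1)\ln\frac d{d-1}\quad(d\geq2),\qquad
\sigma(d)=d-1+(2-d)\ln2-\ln d\quad(1\leq d\leq2).
\]

\begin{theorem}\label{max}
Every graph with $n$ vertices and average degree $d\geq1$ satisfies $S(G)\leq\ln n-\sigma(d)$.
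\end{theorem}

\begin{proof}
Put $q=d-1$ and $u_0=1/\max(1,q)$. The substitution $t=u/((1-u)(1-qu))$ maps $(0,u_0)$ increasingly onto $(0,\infty)$, and
\[
1+td=\frac{1+qu^2}{(1-u)(1-qu)},\qquad 1+td(1-u)=\frac{1+u}{1-qu},\qquad
\frac{\dd t}{t}=\frac{(1-qu^2)\dd u}{u(1-u)(1-qu)}.
\]
Let $B(t)$ be the right side of (\ref{det}) at this value of $u$. The partial derivative of that side with respect to $u$ vanishes there, so $B'(t)=d(1-u)/(1+td(1-u))$. By (\ref{int}) and (\ref{det}),
\begin{equation}\label{R}
R(G)=\frac1d\int_0^\infty\Big[\ln(1+td)-\frac1n\ln\det(I+tL)\Big]\frac{\dd t}{t^2}
\geq\frac1d\int_0^\infty\big[\ln(1+td)-B(t)\big]\frac{\dd t}{t^2}.
\end{equation}
The last bracket is $O(t^2)$ at zero and $O(\ln t)$ at infinity. Integrating by parts, the right side equals
\begin{align*}
\int_0^\infty\frac{u}{(1+td)(1+td(1-u))}\frac{\dd t}{t}
&=\int_0^{u_0}\frac{(1-qu)(1-qu^2)}{(1+u)(1+qu^2)}\dd u\\
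&=\int_0^{u_0}\Big(q-\frac{q-1}{1+u}-\frac{2qu}{1+qu^2}\Big)\dd u=\sigma(d).
\end{align*}
Now use (\ref{S}).
\end{proof}

For $d=1$, perfect matchings give equality. For an integer $d\geq2$, let $T_d$ be the infinite $d$-regular tree. A sequence of graphs \emph{converges locally} to $T_d$ if, for each fixed radius, the ball around all but $o(n)$ of the vertices is isomorphic to a ball of $T_d$.

\begin{theorem}\label{tree}
Let $d\geq2$ be an integer, and consider a sequence of graphs $G$ of average degree $d$ with $n\to\infty$. If $S(G)=\ln n-\sigma(d)+o(1)$, then the sequence converges locally to $T_d$. The converse holds if the degrees are bounded. In particular, the maximum entropy of a graph with $n$ vertices and $dn/2$ edges is $\ln n-\sigma(d)+o(1)$.
\end{theorem}

\begin{proof}
Let $\mu_d$ be the spectral measure of the Laplacian of $T_d$ at a vertex $o$. It is supported in $[0,2d]$, and its first two moments are $d$ and $d^2+d$. With $t$ and $u$ related as above, the function $v\mapsto\frac{1-qu}{1+u}u^{\mathrm{dist}(o,v)}$ is square summable, and $I+tL$ maps it to the indicator of $o$. Hence $\int(1+t\nu)^{-1}\dd\mu_d=\frac{1-qu}{1+u}=1-tB'(t)$, and so
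\[
B(t)=\int\ln(1+t\nu)\dd\mu_d,\qquad\sigma(d)=\int f(\nu/d)\dd\mu_d .
\]
Let $\mu_G$ be the empirical distribution of the eigenvalues of $L(G)$. If the degrees are bounded, local convergence gives convergence of all moments of $\mu_G$ to those of $\mu_d$, and thus $R(G)\to\sigma(d)$. Random $d$-regular graphs provide such sequences \cite{mk}.

Now suppose that $R(G)\to\sigma(d)$. The measures $\mu_G$ have mean $d$, so they are tight, and $\int\ln(1+t\nu)\dd\mu_G$ converges along every weakly convergent subsequence. By (\ref{det}), (\ref{R}) and Fatou's lemma, any weak limit $\mu$ satisfies $\int\ln(1+t\nu)\dd\mu=B(t)$ for all $t>0$. Differentiating, $\mu$ and $\mu_d$ have the same Stieltjes transform. Hence $\mu_G\to\mu_d$, and
\[
\int(\nu-2d)_+\dd\mu_G=d-\int\min(\nu,2d)\dd\mu_G\to0.
\]
The spectrum of $L$ majorizes its diagonal, so $\sum_v(d_v-2d)_+=o(n)$. Thus only $o(n)$ edges meet vertices of degree above $4d$. Deleting them changes $L$ by a matrix of rank $o(n)$ and affects only $o(n)$ balls of any fixed radius. We may therefore assume that the degrees are bounded, so that all moments converge.

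The first two moments give $\sum_v(d_v-d)^2=o(n)$. So, for fixed $k$, all but $o(n)$ vertices $v$ have only vertices of degree $d$ within distance $k$. For such $v$, the entry $[(dI-L)^k]_{vv}$ counts the closed walks of length $k$ at $v$. Their number is at least that in $T_d$, and is strictly larger if $v$ lies on a $k$-cycle. Convergence of the moments leaves only $o(n)$ vertices on $k$-cycles, which proves local convergence.
\end{proof}

For $d$-regular graphs, the R\'{e}nyi bound of \cite{da} gives $S(G)\geq\ln n-\ln(1+1/d)$, with equality for disjoint copies of $K_{d+1}$. Their entropy therefore falls short of $\ln n$ by an amount between $\sigma(d)$ and $\ln(1+1/d)$, and both ends are sharp.

We turn to the minimum. The second half of the next proof compares two ways of filling columns. Cambie and Mazzamurro \cite{cm} compare similar fillings for the degree entropy, by a different calculation.

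\begin{theorem}\label{min}
Let $G$ have $m\geq1$ edges and let $0<\alpha\leq1$. Then $S_\alpha(G)\geq S_\alpha(\mathcal C_m)$, with equality only if $G$ is $\mathcal C_m$ together with isolated vertices. In particular, if $m=\binom k2+r$ with $0\leq r<k$, then
\[
S(G)\geq\ln(2m)-\frac{rf(k+1)+(k-1-r)f(k)+f(r)}{2m}.
\]
\end{theorem}

\begin{proof}
Let $G$ be a minimizer, hence a threshold graph, and let $N$ be its last nonempty column. If $h_{N-1}=N-2$, its diagram is that of $\mathcal C_m$. Otherwise put $h=h_{N-1}$ and $r=h_N$, so that $1\leq r\leq h\leq N-3$. Let $c$ be the largest vertex among $h+1$ and its neighbours. Then $h+1\leq c\leq N-2$, and the $b=N-1-c\geq1$ columns $c+1,\ldots,N-1$ all have height $h$. We call the columns $c+1,\ldots,N$ the \emph{tail}, and rearrange it so as to increase $F_\alpha$.

\emph{Short tail: $b\leq h$.} Let $p=\min(r,b)$. For $i=1,\ldots,p$, move the cell $(r+1-i,N)$ to $(h+1,c+p+1-i)$. The result is a diagram, and by (\ref{cells}) the $i$-th move gains
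\[
(w_{h+1}-w_{r+1-i})-(w_N-w_{c+p+1-i}).
\]
The first bracket is a sum of $h-r+i$ consecutive increments of $w$, ending at the index $h+1$. The second is a sum of $b-p+i\leq h-r+i$ increments, starting beyond $h+1$. So each gain is positive.

\emph{Long tail: $b\geq h+1$.} Put $h'=h+1$. Redistribute the $s=bh+r$ cells of the tail into successive columns of height $h'$, followed by one column of height $r'<h'$. This is again a diagram. If $\lambda_i$ is the number of tail cells in row $i$, the tail contributes
\begin{equation}\label{tail}
\sum_{i\leq h'}\big[f_\alpha(c+\lambda_i)-f_\alpha(c)\big]+\sum_{j>c}f_\alpha(h_j)
\end{equation}
to (\ref{cells}). First let $\alpha=1$, and put
\[
A(y)=y\big[f(c+s/y)-f(c)\big]+s\ln y,\qquad\text{so that}\quad A'(y)=c\ln\Big(1+\frac{s}{cy}\Big).
\]

Before the change, $r$ rows have length $b+1$ and $h-r$ have length $b$. Put $\theta=r/h$. Since $f''\leq1$ on $[c,\infty)$, the first sum in (\ref{tail}) is at most $h[f(c+s/h)-f(c)]+h\theta(1-\theta)$. The second sum is $s\ln h+h\theta\ln\theta\leq s\ln h-h\theta(1-\theta)$. So the total is at most $A(h)$.

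After the change, the first sum is at least $h'[f(c+s/h')-f(c)]$ by convexity. The second is $s\ln h'+h'f(r'/h')\geq s\ln h'-h'/\mathrm e$. So the total is at least $A(h')-h'/\mathrm e$.

For $h\leq y\leq h'$ we have $s/y\geq h$. Also, $c\ln(1+h/c)$ increases with $c$, and $c\geq h'$. Therefore
\[
A(h')-A(h)\geq h'\ln(1+h/h')\geq h'\ln\tfrac32>h'/\mathrm e,
\]
and $F$ increases strictly.

Now let $\alpha<1$ and $\gamma=cf_\alpha''(c)>0$. Since $xf_\alpha''(x)$ is decreasing, the function $\tilde f=f_\alpha-\gamma f$ is convex on $[0,c]$ and concave on $[c,\infty)$. The new column heights lie in $[0,c]$ and majorize the old ones. The new numbers $c+\lambda_i$ differ by at most one, so they are majorized by the old ones. By Karamata's inequality, the expression (\ref{tail}) formed with $\tilde f$ does not decrease. Hence $F_\alpha$ gains at least $\gamma$ times as much as $F$.

In both cases $G$ was not a minimizer, a contradiction.
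\end{proof}

From now on $\alpha=1$ and the graphs are connected. Let $g(\rho)=f(1+\rho)-f(\rho)$, an increasing function. For $x>1$ define, with $\ell$ an integer,
\[
\Psi(x)=\max_{1\leq\ell<x}\Big\{f(\ell)+f(x-\ell)+(x-\ell)\max\Big[\ln2,\ g\Big(\frac{\ell}{\lceil x\rceil-\ell}\Big)\Big]\Big\}.
\]

\begin{theorem}\label{asy}
If $n\to\infty$ and $m/n\to x\in(1,\infty)$, the minimum entropy of a connected graph with $n$ vertices and $m$ edges is
\[
\frac12\ln n+\ln(2x)-\frac{\Psi(x)}{2x}+o(1).
\]
\end{theorem}

\begin{proof}
We must show that the maximum of $F$ is $m\ln n+n\Psi(x)+o(n)$. A maximizer $G$ is a connected threshold graph, so its first row is full. Also $\omega=O(\sqrt n)$.

The interval $[n^{2/3},n^{3/4}]$ contains $\Omega(\ln n)$ disjoint ranges $(J/2,J]$ with $J$ even. Choose one whose columns contain $o(n)$ cells in total. Then $H=h_J$ satisfies $HJ=o(n)$. Put $n'=n-J$ and $x'=m/n'$. Let $yn'$ be the number of cells in the first $J$ columns, and let $\theta_in'$ be the number of the remaining cells in row $i$. Then
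\begin{equation}\label{poly}
1=\theta_1\geq\cdots\geq\theta_H\geq0,\qquad y\geq0,\qquad y+\sum_i\theta_i=x'.
\end{equation}
By Theorem \ref{min} and (\ref{colex}), the first $J$ columns contribute at most $yn'\ln(2yn')+o(n)$ to (\ref{cells}). The remaining $\lambda=\theta_in'$ cells of row $i$ contribute
\[
\lambda w_i+f(J+\lambda)-f(J)\leq\lambda w_i+f(\lambda)+J\big[1+\ln(1+\lambda/J)\big].
\]
By concavity, the last terms sum to at most $HJ[1+\ln(1+m/(HJ))]=o(n)$. Thus
\begin{equation}\label{Phi}
F(G)\leq m\ln n+n'\Phi(\theta,y)+o(n),\qquad\Phi(\theta,y):=y\ln(2y)+\sum_i\big[\theta_iw_i+f(\theta_i)\big].
\end{equation}

The function $\Phi$ is convex on the polytope (\ref{poly}). In the nonnegative variables $y$ and $\theta_i-\theta_{i+1}$, with $\theta_{H+1}=0$, the polytope is defined by two equations. So at most two of these variables are nonzero at a vertex. Every vertex therefore has $\theta_1=\cdots=\theta_\ell=1$ for some $1\leq\ell<x'$, and is of one of two types.
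\begin{itemize}
\item[(i)] The other $\theta_i$ vanish and $y=x'-\ell$. Then $\Phi=f(\ell)+f(x'-\ell)+(x'-\ell)\ln2$.
\item[(ii)] We have $y=0$, the next $a\geq x'-\ell$ coordinates equal $(x'-\ell)/a$, and the rest vanish. Then $\Phi=f(\ell)+f(x'-\ell)+(x'-\ell)g(\ell/a)$.
\end{itemize}
Since $g$ increases, $\Phi\leq\Psi(x')$. The value in (ii) is at most $f(x')$, with equality when $a=x'-\ell$. This also shows that $\Psi$ is continuous at the integers, and hence everywhere. The upper bound on $F$ follows.

For the lower bound, fill the first $\ell$ rows. For type (i), put the other cells in a colex graph on the vertices $\ell+1,\ell+2,\ldots$; this shift only increases the weights in (\ref{cells}). For type (ii), use them to raise successive columns to height $\lceil x\rceil$. If $x$ is an integer, $o(n)$ cells may be left over, and we put them in the next row. By (\ref{cells}) and (\ref{colex}), the best of these graphs has $F\geq m\ln n+n\Psi(x)-o(n)$.
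\end{proof}

Let $m'=m-n+1$. Let $\mathcal P_{n,m}$ be obtained by adding isolated vertices to $\mathcal C_{m'}$ until there are $n-1$ vertices, and then adding a vertex adjacent to all of them. This is a colex graph with pendant edges at one vertex. The last operation creates the eigenvalue $n$ and raises the old eigenvalues by one, apart from one zero. So, with $\kappa=\sqrt{2m'}$,
\begin{equation}\label{pine}
F(\mathcal P_{n,m})=f(n)+m'\ln(2m')+\kappa\ln\kappa+O(\kappa).
\end{equation}
When $m/n\to x$, this is $m\ln n+n\Pi(x)+o(n)$, where $\Pi(x)=(x-1)\ln(2x-2)$.

\begin{theorem}\label{exact}
Let $x_*=4.052\ldots$ be the unique root in $(4,5)$ of
\[
f(4)+f(x-4)+(x-4)\big[f(5)-f(4)\big]=\Pi(x).
\]
Let $\varepsilon>0$ and let $n$ be sufficiently large. If $(x_*+\varepsilon)n\leq m\leq\binom n2$, then $\mathcal P_{n,m}$ is the unique graph of minimum entropy among connected graphs with $n$ vertices and $m$ edges. If $(1+\varepsilon)n\leq m\leq(x_*-\varepsilon)n$, it is not a minimizer.
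\end{theorem}

\begin{proof}
\emph{Step 1: the threshold.} We compare the values (i) and (ii) with $\Pi$, which is the value (i) for $\ell=1$. For $x\leq4$ we have $\Psi(x)>\Pi(x)$, because $g(1/3)=0.749\ldots>\ln2$.

For $4\leq x\leq5$ and $\ell=1,\ldots,4$, put
\[
D_\ell(x)=f(\ell)+f(x-\ell)+(x-\ell)g\Big(\frac{\ell}{5-\ell}\Big)-\Pi(x).
\]
Each $D_\ell$ is convex, and $D_\ell(5)=5\ln5-4\ln8<0$. To two decimal places, the values $D_\ell(4)$ are $-0.20$, $-0.36$, $-0.40$ and $0.17$. So $D_1,D_2,D_3$ are negative, while $D_4$ changes sign exactly once, at $x_*$. Thus $\Psi>\Pi$ on $(1,x_*)$, and Theorem \ref{asy} gives the last assertion.

For $x_*<x\leq5$, all values (ii) are below $\Pi(x)$. So is the value (i) for $\ell=4$, because $\ln2<g(4)$. The value (i) is convex in $\ell$, which covers $\ell=2,3$. For $x\geq5$ we have $f(x)<\Pi(x)$, since this holds at $5$ and $\Pi'>f'$. This covers all values (ii). It also covers the values (i) with $\ell\geq2$, by convexity on $1\leq\ell\leq x$. So on any compact subset of $(x_*,\infty)$, every vertex other than type (i) with $\ell=1$ falls short of $\Pi$ by a fixed positive amount.

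\emph{Step 2: almost all vertices are pendant.} Suppose that the first assertion fails along a sequence of minimizers $G\neq\mathcal P_{n,m}$. We pass to subsequences freely. Let $N$ be the last column of height at least two. We claim that $N=o(m')$. This is clear if $m/n\to\infty$. If $m/n\to x<\infty$, then (\ref{Phi}) and (\ref{pine}) give $\Phi(\theta,y)\geq\Pi(x')-o(1)$. Write $(\theta,y)$ as a convex combination of vertices. By Step 1, all but $o(1)$ of the weight lies on the vertex of type (i) with $\ell=1$. Hence $\theta_2=o(1)$ and $N\leq J+\theta_2n'=o(n)$.

\emph{Step 3: $N=O(\kappa)$.} The first row contributes $f(n)$ to (\ref{cells}), and we now count only cells in the other rows. Let $m_j$ be the number of these in the first $j$ columns. Put $a_j=h_j-1$ and $U(z)=z\ln(2z)$. For $\omega<j\leq N$, define the \emph{deficit} of column $j$ as
\[
\delta_j=U(m_j)-U(m_{j-1})-a_jw_j-f(a_j+1),
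\]
where $a_jw_j+f(a_j+1)$ is its contribution to $F$. We have $\omega\leq\kappa+2$. By (\ref{pine}), applied to $K_\omega$, the first $\omega$ columns contribute at most $U(m_\omega)+\kappa\ln\kappa+O(\kappa)$. Since $F(G)\geq F(\mathcal P_{n,m})$, it follows that
\begin{equation}\label{def}
\sum_{\omega<j\leq N}\delta_j\leq O(\kappa).
\end{equation}
Write $a=a_j$. The convexity of $U$, together with $w_j\leq1+\ln j$ and $f(a+1)\leq f(a)+1+\ln(a+1)$, gives
\begin{equation}\label{dj}
\delta_j\geq a\ln\frac{2m_{j-1}}{aj}-1-\ln(a+1).
\end{equation}
The columns $j\leq N$ with $a_j$ below any fixed bound contain $O(N)=o(m')$ cells. For them $m_{j-1}\geq m'/2$, so
\begin{equation}\label{low}
\delta_j\geq\ln(m'/N)-O(1)\to\infty.
\end{equation}
This handles $a\leq8$, so let $a\geq9$. Rows $2,\ldots,a+1$ are filled up to column $j-1$, which gives $2m_{j-1}\geq a(2j-a-5)$. There are two cases.
\begin{itemize}
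\item If $j\geq2(a+5)$, then (\ref{dj}) gives $\delta_j\geq a\ln\frac32-1-\ln(a+1)\geq\frac13$.
\item If $j<2(a+5)$, then $j=O(\kappa)$, $a\geq9j/28$ and $j-a\geq3$. Since $\ln(1+z)\geq z/2$ on $[0,1]$, (\ref{dj}) gives $\delta_j\geq(j-a)/7-O(\ln\kappa)$. For $j-a\in\{3,4\}$ we use $a\ln(1-2/j)\geq-O(1)$ instead.
\end{itemize}
As $j-a_j$ is strictly increasing, the negative deficits sum to $O(\ln^2\kappa)$ in absolute value. By (\ref{def}), only $O(\kappa)$ columns have deficit at least $1/3$. Hence $N=O(\kappa)$. Since $m'\leq\omega N$, we also get $N\leq K\omega$ for a constant $K$.

\emph{Step 4: rearranging the tail.} As $G\neq\mathcal P_{n,m}$, we have $h_{N-1}\leq N-3$. Define $h,r,c,b$ from this $N$ as in the proof of Theorem \ref{min}, and put $a=h-1$. Now $2\leq r\leq h$ and $c\geq\omega$, so $N\leq Kc$. Each move below keeps the first row and uses only columns up to $N$. It therefore preserves the order and the connectivity.

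If $b\leq a$, use the move for a short tail with $p=\min(r-1,b)$. The inequality $b-p\leq h-r$ still holds, so $F$ increases.

If $a$ is bounded, then (\ref{def}), (\ref{low}) and the bound on the negative deficits give $b=o(\kappa)=o(c)$. Moving the single cell $(r,N)$ to $(h+1,c+1)$ gains at least $(w_{h+1}-w_h)-(w_N-w_{c+1})$. The first bracket is bounded away from zero and the second is $o(1)$, so $F$ increases.

Finally, suppose that $a\to\infty$ and $b>a$. Redistribute the $s=ab+r-1$ tail cells outside the first row among rows $2,\ldots,h+1$, column by column. Put
\[
A_1(y)=y\big[f(c+s/y)-f(c)\big]+\frac sy f(y+1).
\]
Before the change these cells contribute at most $A_1(a)+1$. Indeed, the row terms exceed their value for equal rows by at most $a/(8c)$, and the last column contributes $f(r)\leq\frac{r-1}{a}f(a+1)$. After the change they contribute at least $A_1(a+1)-(a+1)/\mathrm e-O(\ln a)$. Here we use convexity for the rows, and for a last column with $\theta(a+1)$ such cells we use
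\[
f\big(1+\theta(a+1)\big)\geq\theta f(a+1)+(a+1)f(\theta)\geq\theta f(a+2)-O(\ln a)-(a+1)/\mathrm e.
\]
With $z=s/y$, we have
\[
A_1'(y)=c\ln\Big(1+\frac zc\Big)-z\,\frac{\ln(1+y)}{y}.
\]
For $a\leq y\leq a+1$ we have $a\leq z\leq Kc$. So the first term is at least $a\ln2$, and also at least $z\ln(1+K)/K$. The second term is therefore negligible compared with the first. The total gain is at least $(\ln2-1/\mathrm e-o(1))a>0$.

Every case contradicts the minimality of $S(G)$.
\end{proof}

\section{Conclusions\label{four}}

We close with some remarks and questions.

\noindent\emph{R\'{e}nyi orders. }The range $\alpha\leq1$ in Theorem \ref{min} cannot be extended. For $\alpha>1$, the sum $\sum_i\nu_i^\alpha$ is at least $m^\alpha$ for the star and is $O(m^{(\alpha+1)/2})$ for $\mathcal C_m$. So the star has smaller $S_\alpha$ when $m$ is large. The von Neumann entropy is thus the last R\'{e}nyi entropy for which cliques are always optimal.

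\noindent\emph{Fractional average degree. }Theorem \ref{max} holds for every real $d\geq1$, but we have shown it to be sharp only for integers. What is the asymptotic maximum between consecutive integers?

\noindent\emph{Sparse connected graphs. }Passerini and Severini \cite{ps} bounded from above the ratio $S(G)/S(K_n)$ for sparse graphs with a dominating vertex. Theorem \ref{asy} shows that over connected graphs the least limiting ratio is $1/2$ at every fixed density, which enters only through the constant term. For $m<x_*n$ it gives the value of the minimum up to $o(1)$, but not the exact minimizer. We also have no explicit bound on how large $n$ must be in Theorem \ref{exact}.

\end{document}
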